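\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}
\title{Kobayashi completeness of balanced domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
In this note we determine how much continuity of the Minkowski function
is needed to make a bounded pseudoconvex balanced domain in $\C^2$
complete for the Kobayashi distance.

Continuity is necessary, since it is equivalent to tautness [B]. It is
sufficient for Bergman completeness [JP1], and bounded pseudoconvex
complete Reinhardt domains are always Kobayashi complete [P]. In 1991
Jarnicki and Pflug [JP2] showed that continuity does not imply Kobayashi
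completeness in $\C^n$ when $n\ge3$. The case $n=2$ is recorded as an open
problem in [JP3], and to my knowledge it has remained open.

The answer is negative in dimension two as well:

\begin{theorem}\label{A}
There is a bounded pseudoconvex balanced domain in $\C^2$ with continuous
Minkowski function which is not Kobayashi complete. Its boundary is
$C^\infty$ and strictly pseudoconvex outside a single circle.
\end{theorem}

This is a special case of an exact criterion.

\begin{theorem}\label{B}
Let $\omega$ be a modulus of continuity, and let $\mathcal B(\omega)$ be the
class of bounded pseudoconvex balanced domains in $\C^2$ whose Minkowski
function has modulus of continuity $O(\omega)$ on the unit sphere. Every
domain in $\mathcal B(\omega)$ is Kobayashi complete if and only if
\begin{equation}\label{int}
\int_0^{1/100}\log\frac1{\omega(t)}\cdot
\frac{\log\log(1/t)}{\log^2(1/t)}\,\frac{dt}{t}=+\infty .
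\end{equation}
\end{theorem}

In particular, a H\"older continuous Minkowski function gives a complete
domain, whatever the exponent. If
$\omega(t)=t^{(\log\log(1/t))^{-\beta}}$ for small $t$, with $\beta>0$, then
(\ref{int}) holds exactly when $\beta\le2$. Hyperconvexity behaves
differently: for bounded pseudoconvex domains, Chen [Ch] derived it from a
H\"older boundary, and Wang and Yang [WY] recently derived it from a merely
continuous one.

The examples rest on a device from Cegrell's paper [C] on convergence in
capacity. He chooses exceptional sets whose capacities decrease so fast
that their relative extremal functions can be summed. A tail of the sum is
then at most $-1$ on each of the remaining sets, although the tails tend to
zero outside a pluripolar set. We put a weighted sum of this kind into the
Minkowski function. Each exceptional set makes one fibre of the domain
deep, while the tail hardly affects the analytic discs that join one deep
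fibre to the next. Series of logarithmic poles were used to build Hartogs
domains by Sibony [S], and chains of discs of finite total length are also
the mechanism of the three-dimensional examples in [R] and [JP2]. For the
positive half of Theorem \ref{B} we average the defining function over
small discs and optimize the radius, in the spirit of Kiselman's
attenuation of singularities [K].

Our terminology is that of [JP3]. A balanced domain is a domain
$D=\{h<1\}$, where the Minkowski function $h\ge0$ satisfies
$h(\lambda x)=|\lambda|h(x)$ for $\lambda\in\C$. It is pseudoconvex if and
only if $\log h$ is plurisubharmonic. A modulus of continuity is a
continuous, concave, strictly increasing function $\omega$ on $[0,+\infty)$
with $\omega(0)=0$. Thus $\omega(t)/t$ is nonincreasing.

We write $\D$ for the unit disc and $k_D$ for the Kobayashi pseudodistance,
with $k_\D(0,t)=\operatorname{artanh}t$. A bounded domain is Kobayashi
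complete if every $k_D$-Cauchy sequence converges in $D$. By Royden's theorem
[Ro], $k_D(x,y)$ is the infimum of the lengths of piecewise $C^1$ curves from
$x$ to $y$ in the pseudometric
$$K_D(x;\xi)=\inf\{|\alpha|:\ \varphi:\D\to D\text{ holomorphic},\
\varphi(0)=x,\ \alpha\varphi'(0)=\xi\}.$$
Holomorphic maps do not increase $k$ or $K$.

\section{Proofs}

Given $\omega$, define $L_j$ for all large integers $j$ by
$$\omega(e^{-L_j})=e^{-j}.$$
The sequence $L_j$ increases to $+\infty$. We only use indices $j\ge j_0$,
where $j_0\ge1$ and $L_{j_0}\ge10$.

\begin{lemma}\label{series}
Condition (\ref{int}) holds if and only if
$\sum_j(\log L_j)/L_j=+\infty$. It is unchanged when $\omega$ is multiplied by
a positive constant.
\end{lemma}

\begin{proof}
With $t=e^{-L}$, the integral is that of $\log(1/\omega(e^{-L}))$ against the
finite measure $L^{-2}\log L\,dL$. This gives the second statement. The
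function $\log(1/\omega(e^{-L}))$ differs by a bounded amount from the number
of indices $j$ with $L_j\le L$, and
$\int_{L_j}^\infty L^{-2}\log L\,dL=(1+\log L_j)/L_j$. This gives the first.
\end{proof}

When a subharmonic function $u$ is given, we call
$$d(p)=-\re w-u(z)$$
the depth of the point $p=(z,w)\in\C^2$.

\begin{lemma}\label{example}
Suppose that $\sum_j(\log L_j)/L_j<+\infty$. Then there is a subharmonic
function $u$ on $\C$ with the following properties.
\begin{enumerate}
\item[(i)] $|u(z)-u(z')|\le C\omega(|z-z'|)$ whenever $|z-z'|\le1$.
\item[(ii)] $u$ is smooth with $\Delta u>0$ on $\C\setminus\{0\}$, and
$u(1/z)+\log|z|$ extends smoothly across $0$ with positive Laplacian.
\item[(iii)] The domain $\Omega=\{d>0\}\subset\C^2$ contains points $p_j$ with
$d(p_j)\to0$ and $\sum_jk_\Omega(p_j,p_{j+1})<+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms $(\log L_j)/L_j$ decrease and are summable, so they are $o(1/j)$.
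After increasing $j_0$ we have $j\log L_j\le L_j/4$ for $j\ge j_0$. Put
$$a_{j_0-1}=1,\qquad a_j=\frac{a_{j-1}}{L_j},\qquad c_j=\frac{e^{-j}}{L_j},
\qquad\sigma_j=\sum_{i\ge j}c_i .$$
Then
\begin{equation}\label{sizes}
e^{-L_j/4}\le a_j\le a_{j-1}/10,\qquad \sigma_j\le2c_j<1 .
\end{equation}
Let
$$v_j(z)=\max\Big(\frac{\log|z-a_j|}{L_j},\,-1\Big).$$
On $\{|z-a_j|<1\}$ this is the relative extremal function of the disc
$\{|z-a_j|\le e^{-L_j}\}$. The capacities of these discs are proportional to
$1/L_j$, so they are summable. Let $u_j$ be the convolution of $e^{-j}v_j$
with a smooth radial probability density supported in $\{|z|\le e^{-L_j}\}$.
Then $u_j$ is smooth and subharmonic, and
$$u_j\ge u_j(a_j)=-e^{-j},\qquad
u_j(z)=c_j\log|z-a_j|\quad\text{if }|z-a_j|\ge2e^{-L_j}.$$
Define
$$u=u_0+\sum_{j\ge j_0}u_j,\qquad
u_0(z)=\frac{1-\sigma_{j_0}}2\log(1+|z|^2).$$
The series converges locally uniformly, so $u$ is continuous and subharmonic.

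(i) Let $0<t=|z-z'|\le1$. We have
$|u_j(z)-u_j(z')|\le c_j\log(1+te^{L_j})$. If $e^{-L_j}\le t$, that is, if
$e^{-j}\le\omega(t)$, this is at most $2e^{-j}$, and these terms add up to at
most $4\omega(t)$. If $e^{-L_j}>t$, it is at most
$$c_jte^{L_j}=\frac t{L_j}\,\frac{\omega(e^{-L_j})}{e^{-L_j}}
\le\frac{\omega(t)}{L_j}.$$
Since $\sum1/L_j<+\infty$ and $u_0$ is Lipschitz, (i) follows.

(ii) Near a point $z\ne0$, all but finitely many of the $u_j$ are harmonic,
and $\Delta u_0>0$. For small $z\neq 0$,
$$u(1/z)+\log|z|=u_0(z)+\sum_{j\ge j_0}c_j\log|1-a_jz|,$$
and the last sum is harmonic near $0$.

(iii) On the disc $U_j=\{|z|<a_{j-1}/2\}$ consider the holomorphic function
$$f_j(z)=\sum_{j_0\le i<j}c_i\Log(a_i-z)+\sigma_j\log a_{j-1}+a_{j-1}^2,$$
which is real on the real axis. Let $z\in U_j$. If $j_0\le i<j$, then
$|z-a_i|>a_i/2\ge2e^{-L_i}$, so $u_i(z)=c_i\log|z-a_i|$. Therefore
\begin{equation}\label{tail}
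\re f_j(z)-u(z)=\big(a_{j-1}^2-u_0(z)\big)
+\sum_{i\ge j}\big(c_i\log a_{j-1}-u_i(z)\big).
\end{equation}
Every bracket on the right is positive. Indeed $u_0(z)\le|z|^2$. For $i\ge j$
the disc $U_j$ lies in $\{|z-a_i|<\frac35a_{j-1}\}$, where
$u_i\le c_i\log(\frac35a_{j-1})$ by the maximum principle. Hence
$z\mapsto(z,-f_j(z))$ maps $U_j$ into $\Omega$. Its image contains
$$p_j=(a_j,-f_j(a_j)),\qquad q_j=(a_{j+1},-f_j(a_{j+1})),$$
so
$$k_\Omega(p_j,q_j)\le\operatorname{artanh}(2/L_j)\le3/L_j .$$
By (\ref{tail}) we also have $d(p_j)\le a_{j-1}^2+\sum_{i\ge j}e^{-i}$, which
tends to $0$.

The points $q_j$ and $p_{j+1}$ lie in the fibre of $\Omega$ over $a_{j+1}$,
which is a half-plane, and their second coordinates are real. Apply
(\ref{tail}) with $j+1$ in place of $j$ and keep only the term $i=j+1$. By
(\ref{sizes}),
$$d(p_{j+1})\ge c_{j+1}(\log a_j+L_{j+1})\ge\tfrac34e^{-j-1}.$$
On the other hand,
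$$d(q_j)-d(p_{j+1})=\sigma_j\log L_j-c_j\log\Big(1-\frac1{L_{j+1}}\Big)
+a_{j-1}^2-a_j^2,$$
which lies between $0$ and $3c_j\log L_j+a_{j-1}^2$. Thus
$$k_\Omega(q_j,p_{j+1})\le\frac12\log\frac{d(q_j)}{d(p_{j+1})}
\le6\,\frac{\log L_j}{L_j}+2e^ja_{j-1}^2 .$$
Since $a_{j-1}\le10^{j_0-j}$, all these bounds are summable.
\end{proof}

The next lemma shows that the order $(\log L_j)/L_j$ in this construction
cannot be improved. Let now $u$ be any continuous subharmonic function on
$\C$ such that
\begin{equation}\label{mod}
|u(z)-u(z')|\le\omega(|z-z'|),\qquad|z|,|z'|\le1/2,
\end{equation}
and let
$$G=\{(z,w):\ |z|<1/4,\ \re w+u(z)<0\}.$$
Denote by $M(z,r)$ the area mean of $u$ over the disc with centre $z$ and
radius $r$. Since $u$ is continuous, $M$ is of class $C^1$ for $r>0$. For
$p=(z,w)\in G$ and $L\ge10$ put
$$\delta(p,r)=-\re w-M(z,r),\qquad
X_L(p)=\sup_{0<r\le1/4}r^{1/\log L}\,\delta(p,r).$$
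We have $\delta(p,r)\le d(p)$, and $\delta(p,r)\to d(p)$ as $r\to0$. It follows
that $0<X_L\le d$, that the supremum is attained, and that $X_L$ is
nondecreasing in $L$. A maximizing radius satisfies
$r^{1/\log L}\ge X_L(p)/d(p)$. As $X_L$ is lower semicontinuous, such radii are
locally bounded away from zero. Hence $X_L$ is locally Lipschitz on $G$.

\begin{lemma}\label{schwarz}
There is an absolute constant $C_0$ with the following property. Suppose that
$L\ge10$, $p\in G$ and $X_L(p)\ge\omega(e^{-L})$, and let $r$ be a maximizing
radius for $X_L(p)$. Then, for every $\xi\in\C^2$,
$$\Big|\frac{d}{dt}\delta(p+t\xi,r)\Big|_{t=0}\Big|
\le C_0\,\frac L{\log L}\,\delta(p,r)\,K_G(p;\xi).$$
\end{lemma}

\begin{proof}
Write $p=(z_0,w_0)$, $\delta=\delta(p,r)$ and $\kappa=1/\log L$. Note that
$\kappa L\ge1$ and $\delta\ge X_L(p)\ge\omega(e^{-L})$. The letter $C$ stands
for absolute constants. Let $\varphi(\zeta)=(z(\zeta),w(\zeta))$ be a
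holomorphic map from a neighbourhood of $\overline\D$ to $G$ with
$\varphi(0)=p$, and put $V(\zeta)=-\delta(\varphi(\zeta),r)$. Such discs suffice
to compute $K_G$, so we have to prove that
\begin{equation}\label{goal}
|\nabla V(0)|\le C\kappa L\delta .
\end{equation}

\smallskip\noindent{\it Step 1. The Riesz mass near $z_0$.}
Let $\mu$ be the restriction of $\frac1{2\pi}\Delta u$ to $\{|a|\le1/2\}$. It
has no atoms, and $u(z)-\int\log|z-a|\,d\mu(a)$ is harmonic for $|z|<1/2$.
Hence, for $|z|<1/4$,
$$M(z,r)=u(z)+\int P(|z-a|/r)\,d\mu(a),$$
where $P(t)=\log\frac1t-\frac12(1-t^2)$ for $t\le1$ and $P(t)=0$ for $t\ge1$.
Put $\theta(t)=-tP'(t)=\max(1-t^2,0)$. Since $\theta$ is nonincreasing,
\begin{equation}\label{P}
0\le P(t)\le\theta(t)\log^+(1/t).
\end{equation}
From now on $s=|a-z_0|$, and $P$ and $\theta$ without an argument mean $P(s/r)$
and $\theta(s/r)$. We have $0<s<1$ for $\mu$-almost every $a$. Set
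$$n=\int\theta\,d\mu=r\frac{\partial M}{\partial r}(z_0,r),\qquad
A=\int\theta\log\frac1s\,d\mu .$$
The maximality of $r$ gives
\begin{equation}\label{n}
n\le\kappa\delta,\quad\text{with equality if }r<1/4 .
\end{equation}
By Jensen's formula and (\ref{mod}),
$\int\log^+(e^{-L}/s)\,d\mu\le\omega(e^{-L})\le\delta$. Therefore
\begin{equation}\label{Abound}
A\le Ln+\delta\le2\kappa L\delta .
\end{equation}
If $r<1/4$, then $n>0$ and $n\log(1/r)\le A\le2Ln$. So in all cases
\begin{equation}\label{r}
\log(1/r)\le2L .
\end{equation}

\smallskip\noindent{\it Step 2. A formula for the gradient.}
For $|a|\le1/2$, $a\ne z_0$, factor
$$z(\zeta)-a=B_a(\zeta)e^{g_a(\zeta)},\qquad\zeta\in\D,$$
where $B_a$ is a finite Blaschke product, possibly constant, and $m_a=\re g_a$
is the Poisson integral of the boundary values of $\log|z(\zeta)-a|$. Then
$\log|z(\zeta)-a|\le m_a(\zeta)<0$. Put
$$N(a)=-\log|B_a(0)|=m_a(0)-\log s\ge0,\qquad
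b(a)=\frac{B_a'(0)}{B_a(0)} .$$
A negative harmonic function $m$ on $\D$ satisfies $|\nabla m(0)|\le2|m(0)|$.
Hence
\begin{equation}\label{b}
\frac{z'(0)}{z_0-a}=b(a)+g_a'(0),\qquad|g_a'(0)|\le2\log\frac1s .
\end{equation}
Let $H<0$ be the Poisson integral of the boundary values of $-d\circ\varphi$.
By Fubini's theorem,
\begin{equation}\label{riesz}
-d(\varphi(\zeta))=H(\zeta)+\int\big(\log|z(\zeta)-a|-m_a(\zeta)\big)\,d\mu(a).
\end{equation}
Taking $\zeta=0$ and using (\ref{P}) and (\ref{Abound}), we get
\begin{equation}\label{budget}
|H(0)|+\int N\,d\mu=d(p)=\delta+\int P\,d\mu\le3\kappa L\delta .
\end{equation}

The function $V$ is obtained by adding $P(|z(\zeta)-a|/r)$ to the integrand in
(\ref{riesz}). We may differentiate under the integral sign, because
$\log|z-a|+P(|z-a|/r)$ is a $C^1$ function of $z$ with gradient at most $1/r$,
and the $m_a$ are negative harmonic functions with
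$\int m_a(0)\,d\mu>-\infty$. With (\ref{b}) this gives
$$2\frac{\partial V}{\partial\zeta}(0)=2\frac{\partial H}{\partial\zeta}(0)
+\int\big((1-\theta)b(a)-\theta g_a'(0)\big)\,d\mu(a).$$
Thus $|\nabla V(0)|\le2|H(0)|+2A+\int(1-\theta)|b|\,d\mu$. By (\ref{Abound}) and
(\ref{budget}), the estimate (\ref{goal}) will follow from
\begin{equation}\label{goal2}
\int(1-\theta)|b|\,d\mu\le C\kappa L\delta .
\end{equation}

\smallskip\noindent{\it Step 3. The region $s<r/2$.}
We first show that
\begin{equation}\label{speed}
|z'(0)|\le5Lr .
\end{equation}
If $r=1/4$, this follows from Cauchy's estimate. Let $r<1/4$ and suppose that
(\ref{speed}) fails. For $s<r$, the product rule, (\ref{b}) and (\ref{r}) give
$$5Lr<|z'(0)|\le e^{m_a(0)}+2s\log\frac1s\le e^{m_a(0)}+4Lr .$$
By (\ref{P}), it follows that $N-P\ge m_a(0)-\log r>\log L$ for $s<r$. For
$s\ge r$ we have $N-P=N\ge0$. Now (\ref{budget}) and (\ref{n}) yield
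$$\delta\ge\int(N-P)\,d\mu>n\log L=\delta,$$
a contradiction. This proves (\ref{speed}).

For $s<r/2$ we have $\theta\ge3/4$, and so
$$(1-\theta)|b|\le\frac{s^2}{r^2}\Big(\frac{5Lr}s+2\log\frac1s\Big)
\le C\theta\Big(L+\log\frac1s\Big).$$
This region therefore contributes at most $C(Ln+A)\le C\kappa L\delta$ to
(\ref{goal2}).

\smallskip\noindent{\it Step 4. The region $s\ge r/2$.}
Here $|b|\le15L$ by (\ref{b}), (\ref{speed}) and (\ref{r}), so
$|b|\le15\kappa LN$ when $N\ge\log L$. When $N\le\log L$, the Schwarz--Pick
lemma and the convexity of $\sinh$ on $[0,+\infty)$ give
$|b|\le2\sinh N\le\kappa LN$.

Let $\rho$ be the largest number in $(0,1]$ such that $|z(\zeta)-z_0|<r/2$ for
$|\zeta|<\rho$. If $s\ge r/2$, the zeros $\zeta_k$ of $B_a$ satisfy
$|\zeta_k|\ge\rho$, so
$$|b|\le\sum_k\frac{1-|\zeta_k|^2}{|\zeta_k|}
\le\frac2\rho\sum_k\log\frac1{|\zeta_k|}=\frac2\rho N .$$
Altogether,
\begin{equation}\label{far}
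|b|\le\min(15\kappa L,\,2/\rho)\,N\qquad\text{for }s\ge r/2 .
\end{equation}
If $\rho\ge1/2$, then (\ref{far}) and (\ref{budget}) finish the proof.

Suppose that $\rho<1/2$. There is a point $\zeta_*$ with $|\zeta_*|=\rho$ and
$|z(\zeta_*)-z_0|=r/2$. For $s<r/4$ we have $m_a(\zeta_*)\ge\log(r/4)$, and
Harnack's inequality gives
$$-m_a(0)\le\frac{1+\rho}{1-\rho}\log\frac4r\le(1+4\rho)\log\frac4r .$$
Using (\ref{r}) and $\theta\ge15/16$, we obtain
$$P-N\le\log r-m_a(0)\le C(1+\rho L)\theta\qquad\text{for }s<r/4 .$$
For $s\ge r/4$ we have $P\le2\theta$ by (\ref{P}). So (\ref{budget}) and
(\ref{n}) imply
\begin{equation*}
\begin{split}
\int_{s\ge r/4}N\,d\mu
&\le\delta+\int_{s\ge r/4}P\,d\mu+\int_{s<r/4}(P-N)\,d\mu\\
&\le\delta+C(1+\rho L)n\le C\delta+C\rho\kappa L\delta .
\end{split}
\end{equation*}
Apply (\ref{far}), using the factor $15\kappa L$ for the first term on the right
and the factor $2/\rho$ for the second. The result is
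$\int_{s\ge r/2}|b|\,d\mu\le C\kappa L\delta$, which completes the proof of
(\ref{goal2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose first that (\ref{int}) fails. By Lemma \ref{series} we can take $u$,
$\Omega$ and $p_j$ from Lemma \ref{example}. Define
$$h(x_1,x_2)=|x_2|\,e^{u(x_1/x_2)},\qquad x_2\ne0 .$$
By (ii), $h$ extends to a continuous function on $\C^2$ with
$h(\lambda x)=|\lambda|h(x)$. It is positive off the origin and smooth where
$x_1\ne0$, and $\log h$ is plurisubharmonic. Together with (i), this shows that
$D=\{h<1\}$ belongs to $\mathcal B(\omega)$. The holomorphic map
$\Phi(z,w)=e^w(z,1)$ satisfies $\log h\circ\Phi=-d$, so it sends $\Omega$ into
$D$. By (iii), the points $\Phi(p_j)$ form a $k_D$-Cauchy sequence and
$h(\Phi(p_j))\to1$. Hence $D$ is not complete.

Suppose next that (\ref{int}) holds, and that some $D\in\mathcal B(\omega)$
contains a Cauchy sequence with no limit in $D$. Joining the terms of a
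subsequence, we obtain a locally piecewise $C^1$ curve $[0,+\infty)\to D$ of
finite $K_D$-length. Let $R$ be the diameter of $D$. The Schwarz lemma gives
\begin{equation}\label{euclid}
|\varphi(\zeta)-\varphi(0)|\le R|\zeta|
\end{equation}
for every holomorphic $\varphi:\D\to D$. In particular $|\xi|\le RK_D(x;\xi)$,
so the curve has finite Euclidean length and tends to a point $x^*$. This point
lies on $\partial D$, since otherwise the Cauchy sequence would converge to it.
After a unitary change of coordinates, $x^*=(0,c)$ with $c>0$.

Let $h$ be the Minkowski function of $D$ and put $u(z)=\log h(z,1)$. This
function is continuous and subharmonic. It satisfies (\ref{mod}) once $\omega$
is multiplied by a constant, which Lemma \ref{series} permits. For small
$\varepsilon>0$, the map $\Psi(x)=(x_1/x_2,\Log x_2)$ sends
$D\cap\{|x-x^*|<2\varepsilon\}$ into $G$, and $d\circ\Psi=-\log h$. Restricting
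discs to $|\zeta|<\varepsilon/R$ and using (\ref{euclid}), we see that
$$K_G(\Psi(x);\Psi'(x)\xi)\le\frac R\varepsilon K_D(x;\xi),\qquad
x\in D,\ |x-x^*|<\varepsilon .$$
So the image of a final part of our curve is a curve $\gamma:[0,+\infty)\to G$
of finite $K_G$-length with $d(\gamma(t))\to0$.

Put $y_j(t)=\log X_{L_j}(\gamma(t))$. These functions are locally Lipschitz,
$y_j\le y_{j+1}$, and $y_j(t)\to-\infty$ as $t\to+\infty$. Let $t$ be a point
where $\gamma$ and $y_j$ are differentiable, and let $r$ be a maximizing radius
for $X_{L_j}(\gamma(t))$. The function
$\log\big(r^{1/\log L_j}\delta(\gamma(\cdot),r)\big)$ touches $y_j$ from below at
$t$, so the two derivatives agree there. Since $\omega(e^{-L_j})=e^{-j}$, Lemma
\ref{schwarz} gives
\begin{equation}\label{ode}
|y_j'(t)|\le C_0\frac{L_j}{\log L_j}K_G(\gamma(t);\gamma'(t))
\qquad\text{a.e. on }\{y_j\ge-j\}.
\end{equation}

For large $j$ we have $y_j(0)\ge y_{j_0}(0)>-j$. Let $t_j$ be the first time at
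which $y_j=-j$. On $[0,t_{j-1}]$ we have $y_j\ge y_{j-1}\ge-j+1$. Hence
$t_j>t_{j-1}$, and on $[t_{j-1},t_j]$ the function $y_j$ drops by at least $1$
without going below $-j$. By (\ref{ode}),
$$\int_{t_{j-1}}^{t_j}K_G(\gamma(t);\gamma'(t))\,dt\ge\frac{\log L_j}{C_0L_j}.$$
The sum over $j$ is infinite by Lemma \ref{series}. This contradicts the finite
length of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take a modulus of continuity with $\omega(t)=1/\log(1/t)$ for small $t$. Then
$L_j=e^j$ and (\ref{int}) fails, so the domain $D$ constructed in the first
part of the preceding proof is not complete. Near a boundary point with
$x_2\ne0$, it is given in the coordinates $z=x_1/x_2$, $w=\log x_2$ by
$\re w+u(z)<0$. Near a boundary point with $x_2=0$, it is given in the
coordinates $z=x_2/x_1$, $w=\log x_1$ by $\re w+u(1/z)+\log|z|<0$. By Lemma
\ref{example}(ii), the boundary is therefore smooth and strictly pseudoconvex
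outside the circle $\partial D\cap\{x_1=0\}$.
\end{proof}

\end{document}
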